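\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Lap}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oproblem}{Open problem}
\numberwithin{equation}{section}

\begin{document}

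\title[Large fluctuations of supercritical CMJ processes]
{A Cram\'er theorem for the fluctuations of supercritical Crump--Mode--Jagers processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cZ_t^\varphi$ be a supercritical Crump--Mode--Jagers process counted with a random
characteristic. Iksanov, Kolesko and Meiners [\emph{Ann.\ Probab.}\ 52, 1538--1606, 2024]
found a random expansion $H(t)$ such that $Y_t=\cZ_t^\varphi-H(t)$ is asymptotically
distributed as a normal variable $G_t$ with random variance. Under Cram\'er's moment condition,
we show that this approximation persists far into the tails. If the variance is of order
$e^{\alpha t}$, where $\alpha$ is the Malthusian parameter, then $\log\Prob(Y_t>x)$ and
$\log\Prob(G_t>x)$ are asymptotically equivalent whenever $x\ge e^{\alpha t/2}$ and
$\Prob(G_t>x)=e^{-o(x)}$. This range cannot be enlarged in general. Unless the process is
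conservative, it contains deviations of the order of the population size, and for some
processes it has no upper end. We bound the ratio of the two tails throughout the range and
determine the best exponent in this bound. Roots on the critical line are treated as well.
No regularity of the tail of the random variance is assumed.
\end{abstract}

\maketitle

\section{Introduction}

In a general (Crump--Mode--Jagers) branching process, individuals live independent,
identically distributed lives. Each gives birth at the ages given by a point process $\xi$
and has a random score $\varphi(s)$ at age $s$. The total score $\cZ_t^\varphi$ at time $t$ can
represent the size of a population, the incidence of an epidemic or the number of pieces in a
fragmentation.

By the laws of large numbers of Nerman \cite{Nerman} and Gatzouras \cite{Gatzouras},
$e^{-\alpha t}\cZ_t^\varphi$ converges to a multiple of a martingale limit $W$.
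Central limit theorems were first obtained for particular models, among them
Galton--Watson processes \cite{Heyde}, conservative fragmentations \cite{JN},
binary homogeneous processes \cite{Henry} and lattice processes \cite{Janson}.
The general theorem is due to Iksanov, Kolesko and Meiners \cite{IKM}. It says that, after
subtraction of an explicit random expansion $H(t)$, the process is approximately normal with
variance proportional to $W$. It has since been extended to finitely many types \cite{KKM}
and to characteristics that depend on descendants \cite{BC}. These results assert convergence
in distribution, so they do not describe probabilities that tend to zero.
Large deviation estimates are asked for in \cite[Open problem 8]{IKM}.

Quantitative results are available in special settings. For Galton--Watson processes,
Athreya \cite{Athreya} proved a supergeometric upper bound for the deviations of the
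martingale from its limit. Fleischmann and Wachtel \cite{FW} and Doukhan, Fan and Gao
\cite{DFG} studied deviations of sums and estimators normalized by the size of a generation.
Cloez and Zalduendo \cite{CZ} gave rates of convergence, for smooth test functions, for
branching Markov processes. Cram\'er-type theorems for martingales, such as \cite{FGL},
require a nearly deterministic conditional variance, which is not the case here.

The present paper sharpens the theorem of \cite{IKM} in the way in which Cram\'er's theorem
\cite{Cramer} sharpens the classical central limit theorem. Write $Y_t=\cZ_t^\varphi-H(t)$,
let $G_t$ be its mixed normal approximation, and put $I=-\log\Prob(G_t>x)$.
When the variance is of order $e^{\alpha t}$, we prove under an exponential moment condition that
\[
\log\Prob(Y_t>x)\sim\log\Prob(G_t>x)\qquad\text{if } x\ge e^{\alpha t/2}\text{ and } I/x\to0 .
\]
If the first two moments of $Y_t$ converge exponentially fast, then moreover
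\[
\Big|\log\frac{\Prob(Y_t>x)}{\Prob(G_t>x)}\Big|\le C(I+t)\Big(\frac{I+t}{x}\Big)^{\kappa}
\qquad\text{if } I+t\le\delta x,
\]
and we identify the supremum of the admissible exponents $\kappa<1$. A third theorem covers the
remaining case of \cite{IKM}, in which the variance carries an extra power of $t$.

Large values of $G_t$ typically come from large values of $W$, whose tail is not explicit and
may be irregular. We therefore never evaluate either probability. Instead, we stop the process
once a multiple of $I$ individuals has been born. Given this beginning, both $Y_t$ and $G_t$
are sums of independent terms, and the deviation is either negligible or a moderate one for
these sums. The sums are then compared term by term. We use the representation of $Y_t$ by a
centered characteristic from \cite{IKM}, Cram\'er's change of measure and Esseen's smoothing
inequality.

\subsection*{Organization of the paper}
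Section \ref{sec:setup} contains the model, the assumptions and the results, and Section
\ref{sec:appl} contains examples. Moment estimates are collected in Section \ref{sec:prelim},
and the theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:expansion} the
assumptions on the mean and the variance are verified in terms of the roots of the Malthusian
equation. Section \ref{sec:discussion} lists what remains open.

\section{Setup, preliminaries and main results}\label{sec:setup}

\subsection{The general branching process counted with a random characteristic}

Let $\xi=\sum_j\delta_{X_j}$ be a point process on $[0,\infty)$, possibly with infinitely many
points. Let $\varphi$ be a real c\`adl\`ag process on $\R$, which may depend on $\xi$.
Every individual $u$ carries an independent copy $(\xi_u,\varphi_u)$ of $(\xi,\varphi)$.
The ancestor is born at time $0$. If $u$ is born at time $S(u)$, its children are born at the
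points of $\xi_u$ shifted by $S(u)$. Summing over all individuals ever born, we put
\[
\cZ_t^\varphi=\sum_u\varphi_u(t-S(u)),\qquad m(t)=\E\cZ_t^\varphi .
\]
Let $\mu=\E\xi$ and $\Lap\mu(z)=\int e^{-zx}\mu(\dd x)$. If $\mu$ is lattice, we take its span
to be $1$, put $\G=\mathbb Z$ and let $\ell$ be counting measure. Otherwise $\G=\R$ and $\ell$
is Lebesgue measure. The processes are only evaluated at times in $\G$.

We write $f*\xi(x)=\sum_jf(x-X_j)$, and similarly for other measures. The norm
$\|X\|=\inf\{b>0:\E e^{|X|/b}\le2\}$ is used throughout. The letters $c,C$ denote positive
constants that may change from line to line.

\subsection{Assumptions}

\begin{enumerate}
\item[\bf(A1)] There is $\alpha>0$ with $\Lap\mu(\alpha)=1$ and
$\beta:=\int xe^{-\alpha x}\mu(\dd x)\in(0,\infty)$.
\item[\bf(A2)] (Cram\'er's condition) $\varphi$ vanishes on $(-\infty,0)$, and
$\sup_{x\ge0}\big(\|\varphi(x)\|+\|\xi([x,x+1])\|\big)<\infty$.
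\end{enumerate}
Condition (A2) implies all moment assumptions of \cite{IKM}, and it makes $\Lap\mu$ finite on
$\Real z>0$. By a \emph{root} we mean a solution of $\Lap\mu(\lambda)=1$ with
$\Real\lambda>0$, and with $\Imag\lambda\in(-\pi,\pi]$ in the lattice case. Let $\Lambda$ and
$\partial\Lambda$ be the sets of roots with $\Real\lambda>\alpha/2$ and
$\Real\lambda=\alpha/2$, respectively. The next assumption is taken over from \cite{IKM}.
By Proposition \ref{prop:roots}, it is automatic if $\mu$ is lattice or has a density.
\begin{enumerate}
\item[\bf(A3)] The set $\Lambda\cup\partial\Lambda$ is finite. There are polynomials
$P_\lambda$, of degree less than the multiplicity of $\lambda$, such that with
\[
p(x)=\sum_{\lambda\in\Lambda}P_\lambda(x)e^{\lambda x},\qquad
q(x)=\sum_{\lambda\in\partial\Lambda}P_\lambda(x)e^{\lambda x},\qquad h_0=m-p-q,
\]
we have $|h_0(t)|\le Ce^{\alpha t/2}/(1+t^2)$ for $t\ge0$.
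\end{enumerate}
The functions $p,q$ are real on $\G$ by \cite[Remark 2.16]{IKM}, and $p*\mu=p$, $q*\mu=q$.
Let $\cC_s$ be the set of individuals born after time $s$ whose parent is born by time $s$.
By \cite[Theorem 2.7]{IKM}, the limits
\[
W=\lim_{s\to\infty}\sum_{u\in\cC_s}e^{-\alpha S(u)},\qquad
H(t)=q(t)+\lim_{s\to\infty}\sum_{u\in\cC_s}p(t-S(u))
\]
exist almost surely and in $L^2$, and $\E W=1$. The process $H$ is the expansion of \cite{IKM}.
If $\alpha$ is the only root with $\Real\lambda\ge\alpha/2$, then $H(t)$ is a constant multiple
of $e^{\alpha t}W$.

Define the centered characteristic
\[
\chi=\varphi+(m-p)*\xi-(m-p)
\]
and, for $\lambda\in\partial\Lambda$, the centered random polynomials
\[
Q_\lambda(x)=\sum_je^{-\lambda X_j}P_\lambda(x-X_j)-P_\lambda(x)=\sum_lQ_{\lambda,l}x^l .
\]
Let $d$ be the largest $l$ such that some $Q_{\lambda,l}$ is not almost surely zero. Put $d=-1$
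if there is none, in particular if $\partial\Lambda=\varnothing$. Set
\[
\sigma^2=\int_\G\Var[\chi(x)]e^{-\alpha x}\ell(\dd x)\quad\text{if }d=-1,\qquad
\sigma^2=\frac1{2d+1}\sum_{\lambda\in\partial\Lambda}\E|Q_{\lambda,d}|^2\quad\text{if }d\ge0 .
\]
With $\cN$ standard normal and independent of the process, let
\[
Y_t=\cZ_t^\varphi-H(t),\qquad a_t^2=\frac{\sigma^2}{\beta}\,t^{(2d+1)_+},\qquad
G_t=a_te^{\alpha t/2}\sqrt W\cN .
\]
For $d=-1$ we write $a$ for the constant $a_t$. The main theorem of \cite{IKM}
(Theorem 2.15 there) states that $Y_t$ is deterministic if $\sigma=0$, and that otherwise
$a_t^{-1}e^{-\alpha t/2}Y_t$ converges stably to $\sqrt W\cN$.

\subsection{Main results}

From now on (A1)--(A3) hold and $\sigma>0$. For $x>0$ we put
\[
I_t(x)=-\log\Prob(G_t>x).
\]
Statements about $\pm Y_t$ hold for each of the two signs.

\begin{theorem}\label{thm:main}
Let $d=-1$. For every $\varepsilon\in(0,1)$ there are $\delta,\delta',t_0>0$ such that the
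following holds for all $t\ge t_0$ and $x\ge\varepsilon e^{\alpha t/2}$.
\begin{enumerate}
\item[(i)] If $\Prob(G_t>x)\ge e^{-\delta x}$, then
\[
\Prob(G_t>x)^{1+\varepsilon}\le\Prob(\pm Y_t>x)\le\Prob(G_t>x)^{1-\varepsilon}.
\]
\item[(ii)] If $\Prob(G_t>x)<e^{-\delta x}$, then $\Prob(\pm Y_t>x)\le e^{-\delta'x}$.
\end{enumerate}
\end{theorem}

For $x$ of order $e^{\alpha t/2}$, part (i) gives back convergence in distribution.
How far it reaches depends on $W$.

\begin{corollary}\label{cor:range}
Let $d=-1$. Then $\log\Prob(\pm Y_t>x)\sim\log\Prob(G_t>x)$ as $t\to\infty$, uniformly in
$e^{\alpha t/2}\le x\le x_t$, in each of the following cases:
\begin{enumerate}
\item[(a)] $x_t=o(e^{\alpha t})$;
\item[(b)] $x_t=O(e^{\alpha t})$, and $\sum_je^{-\alpha X_j}$ is not almost surely equal to $1$;
\item[(c)] $x_t=\infty$, and $\Prob(W>w)\ge e^{-Cw}$ for all large $w$.
\end{enumerate}
\end{corollary}

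Case (b) has no counterpart for sums of independent variables. It shows that, on the
logarithmic scale, deviations of the order of the population size depend on the characteristic
only through $\sigma$.

The size of the error is governed by the first two moments. For $0<\rho<\alpha/2$, consider the
condition
\begin{equation}\tag{R$_\rho$}
e^{-\alpha t/2}|\E Y_t|+\big|e^{-\alpha t}\Var Y_t-a^2\big|\le Ce^{-\rho t},\qquad t\ge0 .
\end{equation}

\begin{theorem}\label{thm:rate}
Let $d=-1$ and $0<\rho<\alpha/2$. If $(\mathrm R_\rho)$ holds, then there are $C,\delta>0$ such
that, with $J=I_t(x)+t$,
\begin{equation}\label{eq:rate}
\Big|\log\frac{\Prob(\pm Y_t>x)}{\Prob(G_t>x)}\Big|\le CJ\Big(\frac Jx\Big)^{2\rho/\alpha}
\qquad\text{for all $t\ge1$ and $x>0$ with }J\le\delta x .
\end{equation}
Conversely, if \eqref{eq:rate} holds for some $C,\delta>0$, then $(\mathrm R_{\rho'})$ holds for
every $0<\rho'<\rho$.
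\end{theorem}

\begin{proposition}\label{prop:roots}
Assume only (A1) and (A2), and let $\mu$ be lattice or have a Lebesgue density. Then (A3) holds.
If $\partial\Lambda=\varnothing$, then $(\mathrm R_\rho)$ holds for every $0<\rho<\rho_0$, where
$\rho_0>0$ is the smallest of the numbers
\[
\frac\alpha2,\qquad
\frac\alpha2-\Real\lambda\quad(\lambda\text{ a root with }\Real\lambda<\tfrac\alpha2),\qquad
\alpha-\Real\lambda\quad(\lambda\in\Lambda\setminus\{\alpha\}).
\]
\end{proposition}

It remains to treat the case in which the critical line contributes to the variance.
Put $k=0$ if $\deg P_\lambda\le d$ for all $\lambda\in\partial\Lambda$, and
$k=\max_{\lambda\in\partial\Lambda}\deg P_\lambda$ otherwise. For $d\ge0$ we have $k=0$ if the
roots in $\partial\Lambda$ are simple, and also if none of the sums $\sum_je^{-\lambda X_j}$,
$\lambda\in\partial\Lambda$, is degenerate.

\begin{theorem}\label{thm:crit}
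Let $d\ge0$ and $y_0>0$. There are $C,\delta>0$ with the following property. Let $t\ge2$,
$y\ge y_0$ and $x=a_te^{\alpha t/2}y$, and put $J=I_t(x)+\log t$ and $\varrho=1+\log_+(J/y)$.
If $\varrho^kt^{-1/2}+\varrho/t\le\delta$, then
\[
\Big|\log\frac{\Prob(\pm Y_t>x)}{\Prob(G_t>x)}\Big|
\le CJ\Big(\frac{\varrho^k}{\sqrt t}+\frac\varrho t\Big).
\]
\end{theorem}

For $k=0$, the logarithms of the two tails are thus equivalent as long as
$\log_+(I_t(x)/y)=o(t)$.

\begin{remark}[Sharpness]\label{rem:sharp}
Take $\xi=2\delta_1$ and $\varphi=X\1_{[0,1)}$, where $X$ is bounded, centered and of variance
$1$. Then $Y_t$ is a sum of $2^t$ independent copies of $X$, and $I_t(x)/x$ is of order
$2^{-t}x$ for $x\ge2^{t/2}$. If $\E X^3\ne0$, Cram\'er's expansion \cite[Chapter VIII]{Petrov}
shows that the left side of \eqref{eq:rate} is of exact order $4^{-t}x^3\asymp I_t(x)^2/x$ for
$2^{2t/3}\le x\le c2^t$. Hence, in general, $\delta$ must tend to $0$ with $\varepsilon$ in
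Theorem \ref{thm:main}, and the exponent in \eqref{eq:rate} cannot exceed $1$. Below $1$,
Theorem \ref{thm:rate} identifies the supremum of the admissible exponents for each individual
process.

The second moment assumptions of \cite{IKM} do not suffice for Theorem \ref{thm:main}.
Consider the Galton--Watson process of Section \ref{sec:GW} with $\E N^3<\infty=\E N^4$.
Then $W\in L^3\setminus L^4$, so $G_t\in L^6$ and $Y_t\notin L^4$. The conclusions of Theorem
\ref{thm:main} with $\varepsilon<1/3$ would force $Y_t\in L^4$.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{The Galton--Watson process}\label{sec:GW}

Let $\xi=N\delta_1$ and $\varphi=\1_{[0,1)}$, where $\|N\|<\infty$, $\Var N>0$ and
$\mathsf m=\E N>1$. Then $Y_n=\mathsf m^n(W_n-W)$, where $W_n$ is the normalized size of
generation $n$, and $a^2=\Var W$. Corollary \ref{cor:range}(b) gives, for every fixed
$\varepsilon>0$,
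\[
\log\Prob\big(\pm(W_n-W)>\varepsilon\big)\sim
\log\Prob\big(a\sqrt W\cN>\varepsilon\,\mathsf m^{n/2}\big).
\]
The right side is at most $-c\varepsilon\mathsf m^{n/2}$ by \eqref{eq:I} below. For geometric
offspring on $\{1,2,\dots\}$, it is asymptotic to $-\sqrt2\,\varepsilon\mathsf m^{n/2}$.
Under the same moment condition, the bound of \cite{Athreya} for $\Prob(|W_n-W|>\varepsilon)$ is
$C\exp(-c\varepsilon^{2/3}\mathsf m^{n/3})$.

\subsection{Binary homogeneous processes}

Suppose that individuals give birth at constant rate $b$ during a lifetime $\zeta$ of arbitrary
law with $b\E\zeta>1$, and let $\varphi=\1_{[0,\zeta)}$. We use the following facts from
\cite[Section 3.4]{IKM}. The only root is $\alpha$, one has $H(t)=e^{\alpha t}W/(b\beta)$ and
$\sigma^2=(2-\alpha\beta)/(\alpha b\beta)$, and given survival $W$ is exponential with mean
$b/\alpha$. So $G_t$ has a Laplace law given survival, and $\rho_0=\alpha/2$. Theorem
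\ref{thm:rate} yields, for every $\rho<\alpha/2$ and \emph{uniformly in all} $y\ge1$,
\[
\Prob\Big(\pm\Big(\cZ_t^\varphi-\frac{e^{\alpha t}W}{b\beta}\Big)>ye^{\alpha t/2}\Big)
=\frac\alpha{2b}\exp\Big(-\alpha\beta\sqrt{\frac2{2-\alpha\beta}}\;y\,\big(1+O(e^{-\rho t})\big)\Big)
\]
as $t\to\infty$. This refines Henry's theorem \cite{Henry}.

\subsection{Conservative fragmentation}

In the model of \cite{JN}, $\xi$ has boundedly many points and $\sum_je^{-X_j}=1$. Hence
$\alpha=1$, $W=1$ and $G_t$ is normal. The number of fragmentation events of an object of mass
$e^t$ is $\cZ_t^\varphi$ with $\varphi=\1_{[0,\infty)}$. Suppose that $\mu$ has a density,
$\partial\Lambda=\varnothing$ and $\sigma>0$. Then Theorem \ref{thm:rate} gives
$\Prob(\pm Y_t>ae^{t/2}y)\sim\Prob(\cN>y)$ uniformly in $1\le y\le e^{\gamma t}$, for every
$\gamma<\rho_0/(2+2\rho_0)$. For $\rho_0=1/2$ this threshold is Cram\'er's exponent $1/6$.

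\section{Preliminaries for the proofs of the main results}\label{sec:prelim}

Let $V=\sum_{n\ge0}\mu^{*n}$. Then $U(\dd y)=e^{-\alpha y}V(\dd y)$ is the renewal measure of
the probability law $e^{-\alpha y}\mu(\dd y)$, so $\sup_yU([y,y+1])<\infty$. In particular,
only finitely many individuals are born in any bounded time interval. We fix $L>0$ with
$\mu([0,L])>1$.

We use without comment that $\E|X|^j\le2\,j!\,\|X\|^j$, and hence that
$|\E e^X-1|\le4\|X\|^2$ if $\E X=0$ and $\|X\|\le1/2$. Splitting $\xi$ into unit intervals, we
obtain from (A2) that
\begin{equation}\label{eq:xi}
\sup_{x\in\R}\Big\|\sum_je^{-\theta(X_j-x)}\1_{\{X_j\ge x\}}\Big\|<\infty
\qquad\text{for every }\theta>0 .
\end{equation}

\subsection{Exploration in order of birth}

Let $\cB_0$ consist of the ancestor. Given $\cB_{i-1}\neq\varnothing$, let $u_i$ be its
first-born element, with ties broken by a fixed rule. Put $T_i=S(u_i)$, and obtain $\cB_i$ from
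$\cB_{i-1}$ by replacing $u_i$ with its children. If $\cB_{i-1}$ is empty, put $T_i=\infty$.

Let $\cG_i$ be generated by the lives of $u_1,\dots,u_i$. Then $T_i$ is $\cG_{i-1}$-measurable,
and the life of $u_i$ is independent of $\cG_{i-1}$. If $\nu$ is an almost surely finite stopping
time, then given $\cG_\nu$ the subtrees rooted in $\cB_\nu$ are independent copies of the whole
tree. Quantities computed in the subtree of $u$ carry the superscript $(u)$.

\subsection{Exponential moments}

If $\psi$ is a centered characteristic and $\Var[\psi]*V(t)<\infty$, then the series
$\cZ_t^\psi$ has orthogonal terms, converges unconditionally in $L^2$, and has variance
$\Var[\psi]*V(t)$; see \cite[Lemma 4.1]{IKM}. The next lemma upgrades this to an exponential
bound.

\begin{lemma}\label{lem:exp}
Let $\psi$ be a real centered characteristic with $\|\psi(x)\|\le b(x)$. Suppose that
$b^2*V(x)\le A^2e^{\alpha x}$ for all $x\le t$. Then $\|\cZ_t^\psi\|\le CAe^{\alpha t/2}$, where
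$C$ depends only on the law of $\xi$.
\end{lemma}

\begin{proof}
Let $z=\pm\delta A^{-1}e^{-\alpha t/2}$. For $x\le t$ put
\[
\pi(x)=z^2A^2e^{\alpha x}\le\delta^2,\qquad g(x)=8z^2\,b^2*V(x)+K\pi(x)^2 .
\]
The constants $K$ and $\delta$ are chosen below, with $K\delta^2\le1$, so that $g\le9\pi$.
Since $V*\mu=V-\delta_0$, the variable $X=z\psi(x)+g*\xi(x)$ has mean
\[
\E X=g(x)-8z^2b(x)^2-K\big(1-\Lap\mu(2\alpha)\big)\pi(x)^2 .
\]
By \eqref{eq:xi}, $\|X-\E X\|\le|z|b(x)+C_1\pi(x)\le\delta+C_1\delta^2$, with $C_1$ depending
only on the law of $\xi$. Take $K=8C_1^2/(1-\Lap\mu(2\alpha))$, and then $\delta\le1/3$ so small
that $K\delta^2\le1$ and $\delta+C_1\delta^2\le1/2$. Then
\[
\log\E e^X\le\E X+8z^2b(x)^2+8C_1^2\pi(x)^2=g(x).
\]
Consequently,
\[
\exp\Big(z\sum_{i\le n}\psi_{u_i}(t-T_i)+\sum_{u\in\cB_n}g(t-S(u))\Big),\qquad n\ge0,
\]
is a supermartingale. As $g\ge0$, Fatou's lemma gives
$\E\exp(z\cZ_t^\psi)\le e^{g(t)}\le e$ for both signs of $z$. Hence $\|\cZ_t^\psi\|\le3/|z|$.
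\end{proof}

We have $W=1+\cZ_0^\psi$ for $\psi(x)=e^{\alpha x}(\sum_je^{-\alpha X_j}-1)$. The lemma thus
gives $\|W\|<\infty$, and therefore $\|\sqrt W\cN\|<\infty$. Also $\Prob(W>c)>0$ and
$\Prob(G_t>x)\le1/2$. It follows that
\begin{equation}\label{eq:I}
c(1+y)\le I_t(x)\le C(1+y^2)\qquad\text{for } x=a_te^{\alpha t/2}y>0 .
\end{equation}

\subsection{The fluctuation as a centered process}

Put $M_t=\cZ_t^\chi$. Telescoping gives
\[
\cZ_t^\varphi=m(t)+\sum_u(\varphi_u+m*\xi_u-m)(t-S(u)),\qquad
H(t)=q(t)+p(t)+\sum_u(p*\xi_u-p)(t-S(u)).
\]
So, as in \cite{IKM},
\begin{equation}\label{eq:Y}
Y_t=h_0(t)+M_t .
\end{equation}
For $x\ge0$ let $\mathfrak s(x)=(1+x)^{(2d+1)_+/2}e^{\alpha x/2}$, and for $x<0$ let
$\mathfrak s(x)=e^{\alpha x/2}$.

\begin{lemma}\label{lem:moments}
We have $\|M_x\|\le C\mathfrak s(x)$ for all $x\in\G$. If $d=-1$, then
$e^{-\alpha x}\Var M_x\to a^2$ as $x\to\infty$. If $d\ge0$, then
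$e^{-\alpha x}\Var M_x=\sigma^2x^{2d+1}/\beta+O((1+x)^{2d})$ for $x\ge0$.
\end{lemma}

\begin{proof}
For $x<0$ we have $\chi(x)=p(x)-p*\xi(x)$, so
\begin{equation}\label{eq:neg}
\|\chi(x)\|\le Ce^{\gamma x},\qquad x<0,\quad\text{for some }\gamma>\alpha/2 .
\end{equation}
For $x\ge0$ write $\chi(x)=\chi_0(x)+\sum_{\lambda\in\partial\Lambda}Q_\lambda(x)e^{\lambda x}$,
where $\chi_0=\varphi+h_0*\xi-h_0$. On the negative half-line $h_0=-p-q$ is
$O(e^{\alpha x/4})$. Hence (A2) and (A3) give $\|\chi_0(x)\|\le Ce^{\alpha x/2}/(1+x^2)$.
By \eqref{eq:xi}, all $\|Q_{\lambda,l}\|$ are finite. Thus
$\|\chi(x)\|\le C(1+x)^de^{\alpha x/2}$ for $x\ge0$, also when $d=-1$. The first claim now
follows from Lemma \ref{lem:exp} and the bound on $U$.

Put $f(x)=e^{-\alpha x}\Var\chi(x)$, so that $e^{-\alpha x}\Var M_x=f*U(x)$. If $d=-1$, then $f$
is $O((1+|x|)^{-2})$, and in the non-lattice case it is c\`adl\`ag by uniform integrability.
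It is therefore directly Riemann integrable, and the key renewal theorem gives the second claim.

Let $d\ge0$. For $x\ge0$,
\[
f(x)=x^{2d}\sum_{\lambda,\lambda'\in\partial\Lambda}
\E\big[Q_{\lambda,d}\overline{Q_{\lambda',d}}\big]e^{\ii\Imag(\lambda-\lambda')x}+f_1(x),
\]
where $f_1(x)=O((1+x)^{2d-1})$ if $d\ge1$ and $f_1(x)=O((1+x)^{-2})$ if $d=0$. The function
$f_1$ and the values of $f$ on $(-\infty,0)$ contribute $O((1+x)^{2d})$ to $f*U(x)$. The renewal
steps have finite variance, so $U([0,x])=x/\beta+O(1)$.

For $\theta=\Imag(\lambda-\lambda')\ne0$ we have $\Lap\mu(\alpha+\ii\theta)\ne1$. Stopping the
renewal process at its first passage over $x$ shows that
\[
\Big|\big(1-\Lap\mu(\alpha+\ii\theta)\big)\int_{[0,x]}e^{-\ii\theta y}U(\dd y)\Big|\le2 .
\]
By integration by parts, the terms with $\lambda\ne\lambda'$ contribute $O((1+x)^{2d})$, and
those with $\lambda=\lambda'$ contribute $\sigma^2x^{2d+1}/\beta+O((1+x)^{2d})$.
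\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Replacing $\varphi$ by $-\varphi$ changes the sign of $Y_t$, so it suffices to treat upper tails.
Fix $\vartheta\in(0,\alpha/2)$, a time $t\ge1$ and a function $h:\G\to\R$ such that
\begin{equation}\label{eq:h}
\chi=\varphi+h*\xi-h\qquad\text{almost surely.}
\end{equation}
For $d=-1$ we shall take $h=h_0$. Put
\[
B_\tau=a_te^{\alpha\tau/2},\qquad \omega(x)=\Var M_x-B_x^2 ,
\]
and, for real $\tau\in[0,t]$,
\[
D(\tau)=\sup_{x\in\G,\ x\le\tau}e^{\vartheta(\tau-x)}
\Big(\frac{|h(x)|+\1_{\{x\ge0\}}}{B_\tau}+\frac{|\omega(x)|}{B_\tau^2}\Big).
\]
This quantity measures the error in the first two moments at the scale $B_\tau$. Taking $x=0$
shows that $D(\tau)\ge1/B_\tau$. In Sections \ref{sec:Laplace}--\ref{sec:stop}, the constants do
not depend on $t$ or $h$.

\subsection{Comparison of Laplace transforms}\label{sec:Laplace}

We first show that an error bound for the first two moments controls the whole Laplace transform.

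\begin{lemma}\label{lem:Laplace}
There is $\delta_0>0$ such that, for $\tau\in[0,t]$, $w\ge0$ with $\tau-w\in\G$, and complex
$z$ with $|z|\le\delta_0$,
\[
\Big|\frac{zh(\tau-w)}{B_\tau}+\log\E e^{zM_{\tau-w}/B_\tau}
-\log\E e^{z^2e^{-\alpha w}W/2}\Big|\le CD(\tau)|z|e^{-\vartheta w}.
\]
\end{lemma}

\begin{proof}
Write $D=D(\tau)$ and
\[
\hat M_w=\frac{M_{\tau-w}}{B_\tau},\quad
\hat\chi_w=\frac{\chi(\tau-w)}{B_\tau},\quad
v_w=\Var\hat\chi_w,\quad
\hat\omega_w=\frac{\omega(\tau-w)}{B_\tau^2}=\Var\hat M_w-e^{-\alpha w}.
\]
Let $\zeta_w=\sum_j\hat\omega_{w+X_j}-\E\sum_j\hat\omega_{w+X_j}$. By Lemma \ref{lem:moments},
$\|\hat M_w\|\le Ce^{-\alpha w/2}$. The same bound holds for $\|\hat\chi_w\|$ by the proof of
that lemma. Together with \eqref{eq:xi}, \eqref{eq:h} and the definition of $D$, this gives
\begin{equation}\label{eq:small}
\|\hat\chi_w\|\le C\min\{e^{-\alpha w/2},De^{-\vartheta w}\},\qquad
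|\hat\omega_w|+\|\zeta_w\|\le C\min\{e^{-\alpha w},De^{-\vartheta w}\}.
\end{equation}
Define
\[
f(w)=\E e^{z\hat M_w},\qquad g(w)=e^{z^2\hat\omega_w/2}\,\E e^{z^2e^{-\alpha w}W/2}.
\]
For small $\delta_0$, both $|\log f(w)|$ and $|\log g(w)|$ are at most $C|z|^2e^{-\alpha w}$.
Moreover, both $f(w)$ and $g(w)$ equal $1+\frac12z^2\Var\hat M_w+O(e^{-3\alpha w/2})$. Hence
\[
\Delta:=\sup_we^{(\alpha+\vartheta)w}|f(w)-g(w)|<\infty .
\]
Decomposing at the ancestor gives $\hat\omega_w=v_w+\E\sum_j\hat\omega_{w+X_j}$, and then
\[
f(w)=\E\big[e^{z\hat\chi_w}\Pi_f\big],\qquad
g(w)=\E\big[e^{z^2(v_w-\zeta_w)/2}\Pi_g\big],
\]
where $\Pi_f=\prod_jf(w+X_j)$ and $\Pi_g=\prod_jg(w+X_j)$. With
$\Theta=e^{z\hat\chi_w}-e^{z^2(v_w-\zeta_w)/2}$, we obtain
\begin{equation}\label{eq:three}
f(w)-g(w)=\E\Theta+\E[\Theta(\Pi_f-1)]+\E\big[e^{z^2(v_w-\zeta_w)/2}(\Pi_f-\Pi_g)\big].
\end{equation}
We bound the three terms in turn. Put $Z=\sum_je^{-\alpha X_j}$, so that $\|Z\|<\infty$.

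The terms of order at most two in $z$ cancel in $\E\Theta$. By \eqref{eq:small},
\[
|\E\Theta|\le C|z|^3\big(\|\hat\chi_w\|^3+\|\zeta_w\|^2\big)\le C|z|^3De^{-(\alpha+\vartheta)w}.
\]
The $L^2$-norm of $\Theta$ is at most $C|z|De^{-\vartheta w}$. Since
$|\Pi_f-1|\le\exp(C|z|^2e^{-\alpha w}Z)-1$, the $L^2$-norm of $\Pi_f-1$ is at most
$C|z|^2e^{-\alpha w}$. So the second term of \eqref{eq:three} obeys the same bound as the first.

Finally, $|\Pi_f-\Pi_g|\le e^{C|z|^2Z}\sum_j|f-g|(w+X_j)$. The third term is thus at most
\[
\Delta e^{-(\alpha+\vartheta)w}\,
\E\Big[e^{C|z|^2(1+|\zeta_w|+Z)}\sum_je^{-(\alpha+\vartheta)X_j}\Big].
\]
As $z\to0$, this expectation tends to $\Lap\mu(\alpha+\vartheta)<1$, uniformly in all
parameters. For small $\delta_0$ we get $\Delta\le C|z|^3D+(1-c)\Delta$, that is,
$\Delta\le C|z|^3D$. The expression in the lemma equals
\[
zh(\tau-w)/B_\tau+z^2\hat\omega_w/2+\log f(w)-\log g(w),
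\]
and the claim follows.
\end{proof}

High frequencies are controlled by looking further down the tree.

\begin{lemma}\label{lem:high}
There are $c,x_0>0$ such that $|\E e^{\ii\theta M_x}|\le1-c\min\{1,\theta^2\Var M_x\}$ for all
$x\ge x_0$ and real $|\theta|\le c$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moments}, $\Var M_x\asymp\|M_x\|^2\asymp\mathfrak s(x)^2$ for $x\ge x_0$.
Taylor's formula gives $c_2>0$ such that
\begin{equation}\label{eq:Taylor}
|\E e^{\ii\theta M_x}|\le1-c\theta^2\mathfrak s(x)^2
\qquad\text{if $x\ge x_0$ and }|\theta|\mathfrak s(x)\le c_2 .
\end{equation}
Now let $c_2/\mathfrak s(x)<|\theta|\le c_2/\mathfrak s(x_0+L)$. Choose a real
$x'\in[x_0+L,x)$ with $|\theta|\mathfrak s(x')=c_2$, and put $r=x-x'$.

Since $\mu([0,L])>1$, with probability $p_0>0$ there is an infinite line of descent along which
consecutive births are at most $L$ apart. Hence, with probability at least $p_0$, the set $\cC_r$
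contains some $u$ with $S(u)\le r+L$. Given the lives of the individuals born by time $r$, the
variable $M_x$ then has the independent summand $M^{(u)}_{x-S(u)}$, where
$x-S(u)\in[x'-L,x']$. As $\mathfrak s(x'-L)\ge c\mathfrak s(x')$, \eqref{eq:Taylor} bounds the
modulus of its characteristic function at $\theta$ by $1-c$. Therefore
$|\E e^{\ii\theta M_x}|\le1-cp_0$.
\end{proof}

\subsection{Comparison of independent sums}

We need Esseen's smoothing inequality in a form that allows atoms. If two laws have distribution
functions $F_0,F_1$ and characteristic functions $f_0,f_1$, then for all $T>0$
\begin{equation}\label{eq:Esseen}
\sup_y|F_1(y)-F_0(y)|\le C\int_{-T}^T\frac{|f_1(\theta)-f_0(\theta)|}{|\theta|}\,\dd\theta
+\frac CT\int_{-T}^T|f_0(\theta)|\,\dd\theta ,
\end{equation}
with an absolute constant $C$. This combines Theorem 1 of Chapter V and Lemma 3 of Chapter III
in \cite{Petrov}.

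\begin{lemma}\label{lem:sums}
For every $K\ge1$ there are $c_1,\eta_0\in(0,1/2)$ and $c,A,C>0$ with the following property.
Let $\tau\in[0,t]$, $D(\tau)\le\eta\le\eta_0$, $n\ge1$ and $|b|\le Kn\eta$. Let $(w_i)$ be a
countable family with $w_i\ge0$, $\tau-w_i\in\G$ and $\sum_ie^{-\vartheta w_i}\le Kn$. Using
independent copies of $W$, $\cN$ and $M$, put
\[
S_0=\sum_ie^{-\alpha w_i/2}\sqrt{W^{(i)}}\,\cN^{(i)},\qquad
S_1=b+\frac1{B_\tau}\sum_i\big(h(\tau-w_i)+M^{(i)}_{\tau-w_i}\big).
\]
Then the following holds for $j=0,1$.
\begin{enumerate}
\item[(a)] $\Prob(S_j>y)\le e^{-cn}$ for $y\ge c_1n/2$.
\item[(b)] If $\#\{i:w_i\le L\}\ge n/K$ and $n\ge A\log(1/\eta)$, then
$\Prob(S_{1-j}>y)\le e^{Cn\eta}\,\Prob(S_j>y)$ for $0\le y\le c_1n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_j(z)=\log\E e^{zS_j}$. By Lemma \ref{lem:Laplace}, these functions are analytic on
$|z|<\delta_0$, where
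\begin{equation}\label{eq:Gamma}
|\Gamma_0(z)|\le Cn|z|^2,\qquad|\Gamma_1(z)-\Gamma_0(z)|\le Cn\eta|z| .
\end{equation}
We begin with (b). There $n$ is as large as we wish, by the choice of $A$.

\emph{Step 1: the tilted laws.}
We have $\Gamma_0''(0)=\sum_ie^{-\alpha w_i}\ge cn$. By \eqref{eq:Gamma} and Cauchy's estimates,
there is $\theta_0>0$ such that, for small $\eta_0$,
\begin{equation}\label{eq:convex}
cn\le\Real\Gamma_j''(z)\le Cn,\qquad|\Gamma_1'(z)-\Gamma_0'(z)|\le Cn\eta
\qquad\text{for }|z|\le2\theta_0 .
\end{equation}
For $0\le s\le\theta_0$, tilt the law of $S_j$ by the density $e^{sS_j-\Gamma_j(s)}$, and let
$f_j$ be the characteristic function of the tilted law. Then \eqref{eq:convex} gives
\begin{equation}\label{eq:low}
|f_j(\theta)|\le e^{-cn\theta^2},\qquad
|f_1(\theta)-f_0(\theta)|\le Cn\eta|\theta|e^{-cn\theta^2}\qquad\text{for }|\theta|\le\theta_0 .
\end{equation}

Next let $X$ be the centered version of a summand of $S_0$ or $S_1$ with $w_i\le L$. We claim
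that $|\E e^{\ii\theta X}|\le1-c$ for $\theta_0\le|\theta|\le T:=c'/\eta$, with a constant
$c'>0$. For $S_0$ this follows from $\Prob(W>c)>0$. For $S_1$ note that $B_\tau\ge1/\eta$ and
\[
\Var M_{\tau-w_i}\ge(e^{-\alpha L}-\eta)B_\tau^2\ge cB_\tau^2 .
\]
For small $\eta_0$ this forces $\tau-w_i\ge x_0$, and the claim follows from Lemma \ref{lem:high}.

As $\|X\|\le C$ and $\E e^{sX}\ge1$, there is $s_0\in(0,\theta_0]$ such that
\[
|\E e^{(s+\ii\theta)X}|\le1-c+Cs\le(1-c/2)\,\E e^{sX}
\]
for these $\theta$ and $0\le s\le s_0$. There are at least $n/K$ such summands, so
\begin{equation}\label{eq:highf}
|f_j(\theta)|\le e^{-cn}\qquad\text{for }\theta_0\le|\theta|\le T,\quad 0\le s\le s_0 .
\end{equation}
Insert \eqref{eq:low} and \eqref{eq:highf} into \eqref{eq:Esseen}. For $0\le s\le s_0$, the
Kolmogorov distance $\Delta$ between the two tilted laws satisfies
\begin{equation}\label{eq:Kolm}
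\Delta\le C\big(\sqrt n\,\eta+e^{-cn}\log(1/\eta)+\eta/\sqrt n\big)\le C\sqrt n\,\eta ,
\end{equation}
provided that $A$ is large.

\emph{Step 2: the choice of the tilt.}
By \eqref{eq:convex}, $\Gamma_j'(s_0)\ge cns_0-Cn\eta\ge c_1n$ if $c_1$ and $\eta_0$ are small.
This fixes $c_1$. Given $j$ and $0\le y\le c_1n$, take $s=0$ if $\Gamma_j'(0)\ge y$. Otherwise
take $s\in(0,s_0]$ with $\Gamma_j'(s)=y$. With tildes denoting the laws tilted by this $s$,
\[
\Prob(S_l>y)=e^{\Gamma_l(s)-sy}E_l,\qquad
E_l:=\tilde\E\big[e^{-s(S_l-y)};\,S_l>y\big],\qquad l=0,1 .
\]
Under its tilted law, $S_j$ is a sum of independent terms, with mean $\Gamma_j'(s)$ and variance
of order $n$. The third absolute central moments of the terms add up to at most
$C\sum_ie^{-3\alpha w_i/2}\le Cn$. By the Berry--Esseen theorem, this law is within
$C/\sqrt n$ of a normal law in Kolmogorov distance.

If $s=0$, it follows that $E_j\ge1/4$. If $s>0$, it follows that
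$\tilde\Prob(y<S_j\le y+C_0)\ge1/\sqrt n$ for a large constant $C_0$. In both cases
$E_j\ge c/\sqrt n$. The function integrated in $E_l$ has total variation at most $2$, so
\eqref{eq:Kolm} gives
\[
E_{1-j}\le E_j+2\Delta\le(1+Cn\eta)E_j .
\]
Together with \eqref{eq:Gamma}, this proves (b).

For (a), \eqref{eq:Gamma} gives $\Prob(S_j>c_1n/2)\le\exp(-nz(c_1/2-Cz-C\eta))$ for
$0<z<\delta_0$. Take $z$ small and decrease $\eta_0$ if necessary.
\end{proof}

\subsection{Stopping the exploration}\label{sec:stop}

The three theorems will be read off from the following estimate, in which $n$ is a free
parameter.

\begin{proposition}\label{prop:master}
There are $c_1,\eta_0\in(0,1/2)$ and $c,A,C>0$ with the following property. Let $x>0$,
$n\in\mathbb N$, $0<\eta\le\eta_0$, and put
\[
r=\frac2\alpha\log_+\frac{c_1nB_t}x,\qquad\text{so that}\qquad
B_{t-r}=\min\Big\{B_t,\frac x{c_1n}\Big\}.
\]
Suppose that $r\le t$, that $D(\tau)\le\eta$ for $\tau\in[t-r,t]$, and that
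$|h(t)-h_0(t)|\le\eta x$.
\begin{enumerate}
\item[(a)] If $n\ge A\log((r+3)/\eta)$, then
\[
\Prob(Y_t>x)\le e^{Cn\eta}\,\Prob(G_t>x)+e^{-cn},
\]
and the same holds with $Y_t$ and $G_t$ interchanged.
\item[(b)] If $n\ge A\big(I_t(x)+\log((r+3)/\eta)\big)$, then
$\big|\log\big(\Prob(Y_t>x)/\Prob(G_t>x)\big)\big|\le Cn\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu=\min\{n,\#\{u:S(u)\le r\}\}$. This is a stopping time, because $T_{i+1}$ is
$\cG_i$-measurable. Put
\[
R=\min\{T_n,r\},\qquad\tau=t-R\in[t-r,t],\qquad w_u=S(u)-R\quad(u\in\cB_\nu).
\]
These quantities are $\cG_\nu$-measurable, and $w_u\ge0$. Telescoping \eqref{eq:h} over
$u_1,\dots,u_\nu$ gives
\begin{equation}\label{eq:split}
h(t)+M_t=\sum_{i\le\nu}\varphi_{u_i}(t-T_i)+\sum_{u\in\cB_\nu}\big(h(\tau-w_u)+M^{(u)}_{\tau-w_u}\big).
\end{equation}
Also $e^{\alpha R}W=\sum_{u\in\cB_\nu}e^{-\alpha w_u}W^{(u)}$. Hence, given $\cG_\nu$, the
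variables $G_t/B_\tau$ and $(h(t)+M_t)/B_\tau$ have the laws of $S_0$ and $S_1$ in Lemma
\ref{lem:sums}, with $b=B_\tau^{-1}\sum_{i\le\nu}\varphi_{u_i}(t-T_i)$.

\emph{Step 1: a good event.} Let $\mathcal E\in\cG_\nu$ be the event on which
\begin{enumerate}
\item[(E1)] $\sum_{i\le\nu}|\varphi_{u_i}(t-T_i)|\le Kn$;
\item[(E2)] $\sum_{u\in\cB_\nu}e^{-\vartheta w_u}\le Kn$;
\item[(E3)] if $T_n\le r$, then $\#\{u\in\cB_\nu:w_u\le L\}\ge n/K$.
\end{enumerate}
We show that $\Prob(\mathcal E^c)\le(r+3)e^{-cn}$ for a large constant $K$.

Given $\cG_{i-1}$, the $i$th term in (E1) has bounded norm by (A2). By the exponential Markov
inequality, (E1) fails with probability at most $e^{-n}$.

For an integer $l\in[0,r]$, let $\Xi_{i,l}$ be the sum of $e^{-\vartheta(S(u)-l)}$ over the
children $u$ of $u_i$ with $S(u)\ge l$, and let $\Xi_{i,l}=0$ if $T_i=\infty$. Given
$\cG_{i-1}$, it has bounded norm by \eqref{eq:xi}. Hence
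$e^\vartheta\sum_{i\le n}\Xi_{i,l}\le Kn$ except with probability $e^{-n}$. The sum in (E2) is at
most $e^\vartheta\sum_{i\le n}\Xi_{i,\lfloor R\rfloor}$. A union bound over $l$ shows that (E2)
fails with probability at most $(r+1)e^{-n}$.

If $T_n\le r$, every child that one of $u_1,\dots,u_n$ has by age $L$ is born by time $T_n+L$,
and fewer than $n$ of these children have been explored. The number in (E3) is therefore at least
$\sum_{i\le n}\xi_{u_i}([0,L])-n$. The terms of this sum, continued by independent copies after
extinction, are i.i.d., nonnegative and have mean greater than $1$. So (E3) fails with
probability at most $e^{-cn}$ once $1/K<\mu([0,L])-1$.

\emph{Step 2: comparison on $\mathcal E$.}
Take the constants of Lemma \ref{lem:sums} for $K+1$. On $\mathcal E$ we have $|b|\le Kn\eta$,
since $1/B_\tau\le D(\tau)\le\eta$. By \eqref{eq:Y}, $Y_t$ differs from $h(t)+M_t$ by a constant
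of modulus at most $\eta x\le x/2$.

If $x\ge c_1nB_\tau$, then Lemma \ref{lem:sums}(a) bounds both $\Prob(Y_t>x\mid\cG_\nu)$ and
$\Prob(G_t>x\mid\cG_\nu)$ by $e^{-cn}$.

If $x<c_1nB_\tau$, then $\tau\ne t-r$ by the definition of $r$. So $T_n\le r$, and (E3) is in
force. We absorb the constant into $b$, which changes $b$ by at most $\eta x/B_\tau\le n\eta$.
By Lemma \ref{lem:sums}(b), the two conditional probabilities agree up to a factor $e^{Cn\eta}$.

Taking expectations proves (a) with the additive term $(r+4)e^{-cn}$. For large $A$, this term is
at most $e^{-cn/2}$. Under the hypothesis of (b) and for large $A$, the additive term in (a) is
at most $\eta\Prob(G_t>x)$. The ratio of the two tails then lies between $(1-\eta)e^{-Cn\eta}$
and $e^{Cn\eta}+\eta$, which proves (b).
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:range}}

For $d=-1$ we have $q*\xi=q$ almost surely. Hence $h=h_0$ satisfies \eqref{eq:h}, and $D$ does
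not depend on $t$. On the negative half-line, $|h_0(x)|+|\omega(x)|\le Ce^{\vartheta x}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\vartheta=\alpha/4$. As $x\to\infty$, $h_0(x)=o(e^{\alpha x/2})$ by (A3) and
$\omega(x)=o(e^{\alpha x})$ by Lemma \ref{lem:moments}. Therefore $D(\tau)\to0$ as
$\tau\to\infty$.

(i) Write $I=I_t(x)\ge\log2$. For small $\eta$ let $n=\lceil2A(I+\log(1/\eta))\rceil$, so that
$n\le CI\log(1/\eta)$. Since $x\ge\varepsilon e^{\alpha t/2}$, we have
$r\le\frac2\alpha\log_+(c_1na/\varepsilon)$. We can thus fix $\eta=\eta(\varepsilon)$ so small
that $n/2\ge A\log(r+3)$ and that the bound $Cn\eta$ in Proposition \ref{prop:master}(b) is at
most $\varepsilon I$.

If $I\le\delta x$, then $B_{t-r}\ge\min\{B_t,\,c/(\delta\log(1/\eta))\}$. For small $\delta$ and
large $t_0$, the number $t-r$ is therefore so large that $D\le\eta$ on $[t-r,t]$. Proposition
\ref{prop:master}(b) gives the claim.

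(ii) Take $\eta=\eta_0$ and $n=\lceil\delta_1x\rceil$. If $\delta_1$ is small and $t_0$ is large,
then $t-r$ is large, $n\ge A\log((t+3)/\eta_0)$ and $Cn\eta_0\le\delta x/2$. Proposition
\ref{prop:master}(a) gives $\Prob(Y_t>x)\le e^{-\delta x/2}+e^{-c\delta_1x}$. As $x$ is large,
this is at most $e^{-\delta'x}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
We check that $I_t(x)/x\to0$ uniformly. Put $y=x/B_t$. Case (a) follows from \eqref{eq:I}.
For the other cases we use
\[
I_t(x)\le-\log\Prob(W>w)+C(1+y^2/w),\qquad w>0 .
\]
In case (b), $\sum_je^{-\alpha X_j}$ has mean $1$ and so exceeds $1$ with positive probability.
The identity $W=\sum_je^{-\alpha X_j}W^{(j)}$ then shows that $W$ is unbounded. Hence $w$ may be
any constant, and we let first $t\to\infty$ and then $w\to\infty$. In case (c), taking $w$ to be a
large multiple of $y$ gives $I_t(x)\le Cy$.
\end{proof}

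\subsection{Proof of Theorem \ref{thm:rate}}

Assume $(\mathrm R_\rho)$ and take $\vartheta=\alpha/2-\rho$. By \eqref{eq:Y}, we have
$|h_0(x)|\le Ce^{\vartheta x}$ and $|\omega(x)|\le Ce^{(\alpha-\rho)x}$ for $x\ge0$. Hence
$D(\tau)\le Ce^{-\rho\tau}$.

Let $n=\lceil A'J\rceil$ with a large constant $A'$. By \eqref{eq:I},
$J/x\ge ce^{-\alpha t/2}$. Therefore
\[
e^{-\alpha(t-r)/2}=\max\{e^{-\alpha t/2},\,c_1na/x\}\le CJ/x .
\]
If $J\le\delta x$ with $\delta$ small, then $r\le t$, and on $[t-r,t]$ the function $D$ is
bounded by $\eta:=C'(J/x)^{2\rho/\alpha}\le\eta_0$, where $C'\ge1$ is a constant. Moreover,
$\log((r+3)/\eta)\le Ct$ with $C$ independent of $A'$. So Proposition \ref{prop:master}(b) applies
for large $A'$, and it gives \eqref{eq:rate}.

Conversely, assume \eqref{eq:rate} and put $\kappa=2\rho/\alpha<1$. Let
$x^*=C_0te^{\alpha t/2}$. For $x\le x^*$ we have $J\le Ct^2$ by \eqref{eq:I}, and hence
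\[
|\Prob(\pm Y_t>x)-\Prob(G_t>x)|\le Ct^4x^{-\kappa}.
\]
Indeed, this follows from \eqref{eq:rate} when $t^4x^{-\kappa}$ is small, and it is trivial
otherwise. For $x>x^*$, all tails are at most $2\exp(-cxe^{-\alpha t/2})$ by Lemma
\ref{lem:moments}. If $C_0$ is large, this range contributes $O(1)$ to the first two moments.
Integrating the tails gives
\[
|\E Y_t|\le Ct^5e^{(\alpha/2-\rho)t},\qquad
|\E Y_t^2-a^2e^{\alpha t}|\le Ct^6e^{(\alpha-\rho)t}.
\]
This implies $(\mathrm R_{\rho'})$ for every $0<\rho'<\rho$. \qed

\subsection{Proof of Theorem \ref{thm:crit}}

We first construct $h$. For $\lambda\in\partial\Lambda$, the linear map
$P\mapsto\sum_je^{-\lambda X_j}P(\cdot-X_j)-P$ commutes with differentiation, and it sends
$P_\lambda$ to a polynomial of degree at most $d$. So it almost surely annihilates the derivatives
of $P_\lambda$ of order greater than $d$. These span all polynomials of degree at most
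$\deg P_\lambda-d-1$.

Let $P_{\lambda,t}$ be the Taylor polynomial of $P_\lambda$ at $t$ of degree
$\deg P_\lambda-d-1$, with $P_{\lambda,t}=0$ if this number is negative. Put
\[
q_t(x)=\Real\sum_{\lambda\in\partial\Lambda}P_{\lambda,t}(x)e^{\lambda x},\qquad h=m-p-q_t .
\]
Then $q_t*\xi=q_t$ almost surely, so $h$ satisfies \eqref{eq:h}.

For $0\le x\le t$ we have $h=h_0+q-q_t$, and the Taylor coefficients at $t$ that remain in
$q-q_t$ are $O(t^d)$. For $x<0$ we have $h=-p-q_t$. If $k=0$, then $q_t=0$ and all $P_\lambda$,
$\lambda\in\partial\Lambda$, have degree at most $d$. In all cases,
\[
|h(x)|+\1_{\{x\ge0\}}\le Ct^d(1+t-x)^ke^{\alpha x/2}\quad(x\le t),\qquad
|h(t)-h_0(t)|\le Ct^de^{\alpha t/2}.
\]
Lemma \ref{lem:moments} gives $|\omega(x)|\le Ct^{2d}(1+t-x)e^{\alpha x}$ for $x\le t$.
Since $a_t\asymp t^{d+1/2}$, the choice $\vartheta=\alpha/4$ yields
\[
D(\tau)\le C\Big(\frac{(1+t-\tau)^k}{\sqrt t}+\frac{1+t-\tau}t\Big).
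\]

Now take $x$ as in the theorem and $n=\lceil A'J\rceil$. Then
$r=\frac2\alpha\log_+(c_1n/y)\le C\varrho$. Put $\eta=C'(\varrho^kt^{-1/2}+\varrho/t)$, where
$C'\ge1$ is large and depends on $A'$ and $y_0$. Then $D\le\eta$ on $[t-r,t]$ and
$|h(t)-h_0(t)|\le\eta x$. For small $\delta$ we also have $r\le t$ and $\eta\le\eta_0$. Finally,
$\log((r+3)/\eta)\le C\log t$ with an absolute constant $C$. So Proposition
\ref{prop:master}(b) applies for large $A'$, and it gives the claim. \qed

\section{Asymptotic expansion of the mean and the variance}\label{sec:expansion}

The argument below is a standard one in renewal theory; see \cite{KMT} for more general
expansions. We include it because no smoothness of $\Var\chi$ is available.

\begin{proof}[Proof of Proposition \ref{prop:roots}]
If $\mu$ has a density, the Riemann--Lebesgue lemma shows that $\Lap\mu(z)\to0$ as
$|\Imag z|\to\infty$, uniformly on closed vertical strips in $\Real z>0$. In both cases there are
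thus only finitely many roots in each half-plane $\Real z\ge\theta>0$. All roots other than
$\alpha$ have real part less than $\alpha$, and so $\rho_0>0$.

Fix $\theta\in(0,\alpha)$ such that no root has real part $\theta$. By Wiener's lemma, the measure
$\delta_0-e^{-\theta x}\mu(\dd x)$ is invertible in the convolution algebra $\ell^1(\mathbb Z)$ or
$\mathbb C\delta_0\oplus L^1(\R)$, respectively. Hence $1/(1-\Lap\mu)$ is, on $\Real z=\theta$,
the bilateral Laplace transform of a measure $R_\theta$ with
$\int e^{-\theta x}|R_\theta|(\dd x)<\infty$. On $\Real z=\alpha+1$ it is the transform of $V$.
Apply the inversion formula on both lines and then the residue theorem. In the lattice case one
integrates over a period. In the density case one first convolves with a smooth, compactly
supported function. This gives
\[
V(\dd x)=\sum_{\Real\lambda>\theta}\Res_{z=\lambda}\frac{e^{zx}}{1-\Lap\mu(z)}\,\ell(\dd x)
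+R_\theta(\dd x).
\]
Let $f$ be measurable with $|f(x)|\le C\min\{e^{\theta_1x},e^{\theta_2x}\}$, where
$\theta_1<\theta$ and $\theta_2>\alpha$. It follows that
\begin{equation}\label{eq:renewal}
f*V(t)=\sum_{\Real\lambda>\theta}P^f_\lambda(t)e^{\lambda t}+O(e^{\theta t}),
\end{equation}
where $P^f_\lambda$ is a polynomial of degree less than the multiplicity of $\lambda$, and
$P^f_\alpha=\beta^{-1}\int f(x)e^{-\alpha x}\ell(\dd x)$.

Taking $f=\E\varphi$ and $\theta$ slightly below $\alpha/2$ proves (A3). Now let
$\partial\Lambda=\varnothing$ and $0<\rho<\rho_0$. Then we may take $\theta=\alpha/2-\rho$, and we
obtain $\E Y_t=h_0(t)=O(e^{(\alpha/2-\rho)t})$. By \eqref{eq:xi},
$\Var\chi(x)\le Ce^{(\alpha-2\rho)x}$ for $x\ge0$. Together with \eqref{eq:neg}, this allows us to
apply \eqref{eq:renewal} to $f=\Var\chi$ with $\theta=\alpha-\rho$. The only root with real part
at least $\alpha-\rho$ is $\alpha$. Hence $\Var Y_t=a^2e^{\alpha t}+O(e^{(\alpha-\rho)t})$.
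\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

For $x\ge te^{\alpha t/2}$, the quantity $J$ in Theorem \ref{thm:rate} is of order $I_t(x)$.
Closer to the center, the summand $t$ in $J$ costs a power of $t$. It arises because the
exceptional events in Proposition \ref{prop:master} are discarded rather than compared.
We have not been able to remove it.

\begin{oproblem}
Decide whether \eqref{eq:rate} holds with $J=I_t(x)$. Decide also whether the bound of Theorem
\ref{thm:crit} is of the right order.
\end{oproblem}

Remark \ref{rem:sharp} shows that (A2) cannot simply be dropped. Without it, a single exceptional
life may outweigh the normal approximation.

\begin{oproblem}
For processes with heavy tails, find the range of $x$ in which $\Prob(G_t>x)$ still describes the
tail of $Y_t$.
\end{oproblem}

\begin{thebibliography}{99}

\bibitem{Athreya} K.~B. Athreya. Large deviation rates for branching processes I. Single type
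case. \emph{Ann. Appl. Probab.} 4 (1994), 779--790.

\bibitem{BC} G. Berzunza Ojeda and H. Connor. Central limit theorem for supercritical
Crump--Mode--Jagers processes counted with non-individual random characteristics.
arXiv:2511.19391.

\bibitem{CZ} B. Cloez and N. Zalduendo. Central limit theorems for branching processes under mild
assumptions on the mean semigroup. arXiv:2501.18430.

\bibitem{Cramer} H. Cram\'er. Sur un nouveau th\'eor\`eme-limite de la th\'eorie des
probabilit\'es. \emph{Actualit\'es Sci. Indust.} 736 (1938), 5--23.

\bibitem{DFG} P. Doukhan, X. Fan and Z.-Q. Gao. Cram\'er moderate deviations for a supercritical
Galton--Watson process. arXiv:2109.12374.

\bibitem{FGL} X. Fan, I. Grama and Q. Liu. Cram\'er large deviation expansions for martingales
under Bernstein's condition. arXiv:1210.2198.

\bibitem{FW} K. Fleischmann and V. Wachtel. Large deviations for sums indexed by the generations
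of a Galton--Watson process. \emph{Probab. Theory Related Fields} 141 (2008), 445--470.

\bibitem{Gatzouras} D. Gatzouras. On the lattice case of an almost-sure renewal theorem for
branching random walks. \emph{Adv. in Appl. Probab.} 32 (2000), 720--737.

\bibitem{Henry} B. Henry. Central limit theorem for supercritical binary homogeneous
Crump--Mode--Jagers processes. \emph{ESAIM Probab. Stat.} 21 (2017), 113--137.

\bibitem{Heyde} C.~C. Heyde. A rate of convergence result for the super-critical Galton--Watson
process. \emph{J. Appl. Probab.} 7 (1970), 451--454.

\bibitem{IKM} A. Iksanov, K. Kolesko and M. Meiners. Asymptotic fluctuations in supercritical
Crump--Mode--Jagers processes. \emph{Ann. Probab.} 52 (2024), 1538--1606. arXiv:2109.00867.

\bibitem{Janson} S. Janson. Asymptotics of fluctuations in Crump--Mode--Jagers processes: the
lattice case. \emph{Adv. in Appl. Probab.} 50(A) (2018), 141--171.

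\bibitem{JN} S. Janson and R. Neininger. The size of random fragmentation trees.
\emph{Probab. Theory Related Fields} 142 (2008), 399--442.

\bibitem{KKM} K. Kolesko, A. Ko{\l}odziejska and M. Meiners. Asymptotic fluctuations in
supercritical multi-type Crump--Mode--Jagers processes. arXiv:2607.22414.

\bibitem{KMT} K. Kolesko, M. Meiners and I. Tomic. Asymptotic expansions of solutions to Markov
renewal equations and their application to general branching processes. arXiv:2503.05468.

\bibitem{Nerman} O. Nerman. On the convergence of supercritical general (C-M-J) branching
processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.

\bibitem{Petrov} V.~V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\end{thebibliography}

\end{document}
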